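\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mods}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\aisle}{\mathsf{aisle}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\otL}{\otimes_R^{\mathbf L}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
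\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\kp}{\kappa(\p)}

\begin{document}
\title[A direct proof of the telescope conjecture for quivers over artinian rings]{A direct proof of the telescope conjecture for quiver representations over artinian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cD(RQ)$ denote the derived category of representations of a quiver $Q$ over a commutative ring $R$. Hrbek and Sabatini showed that its homotopically smashing t-structures are compactly generated when $Q$ is finite and $R$ is artinian or, more generally, perfect. We give a short proof, which uses no theory of definability or support and does not assume the case of a field. It applies without change to infinite quivers. The method also yields the telescope conjecture for the stalk subcategories over a noetherian ring.
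\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
In a compactly generated triangulated category, every set of compact objects generates a smashing subcategory. The telescope conjecture, which goes back to Bousfield and Ravenel \cite{Bou,Rav}, is the converse statement. It can fail for the derived category of a ring \cite{Kel}. It was proved for commutative noetherian rings by Neeman \cite{Nee}, for hereditary rings by Krause and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{KS}, and for Dynkin quivers over commutative noetherian rings by Antieau and Stevenson \cite{AS}.

A stronger form of the conjecture says that all homotopically smashing t-structures are compactly generated \cite{BH,HN}. In the three cases above it is due, respectively, to Hrbek and Nakamura \cite{HN}, to Angeleri H\"ugel and Hrbek \cite{AH}, and to Sabatini \cite{Sab}. Our purpose is to give a direct proof of the following theorem. For finite quivers it is the main result of Hrbek and Sabatini \cite[Theorem~B, Corollary~4.5]{HS}.

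\begin{mainthm}[Theorem~\ref{Main}]\label{ThmA}
Let $R$ be a commutative artinian ring, or more generally a commutative perfect ring, and let $Q$ be any quiver. Then every homotopically smashing t-structure in $\cD(RQ)$ is compactly generated.
\end{mainthm}

One may assume that $R$ is local, with residue field $k$. The proof in \cite{HS} constructs a bijection between the homotopically smashing coaisles of $\cD(RQ)$ and those of $\cD(kQ)$. It relies on the description of these coaisles by ideals of maps between compact objects \cite{SS,LV}, on a minimality principle \cite{Sab}, and on the telescope conjecture for $kQ$ \cite{AH}. The proof of the last result, in turn, lifts t-structures to categories of coherent diagrams \cite{SSV}.

None of these results is needed if one works with a single aisle $\cU\subseteq\cD(RQ)$. A complex $X$ lies in $\cU$ exactly when $k\otL X$ does, and the latter is a direct sum of shifted $kQ$-modules. A finitely presented $kQ$-module is the reduction of a compact object. So it is enough to build the $kQ$-modules in $\cU$ from the finitely presented ones in $\cU$. We do this in Proposition~\ref{Key}. The point is that the truncations of suitable finitely presented $kQ$-modules, although taken in $\cD(RQ)$, are again $kQ$-modules. They therefore form an ordinary direct system, to which the hypothesis on the coaisle applies as it stands.

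Several ingredients come from earlier work. The plan of approximating by finitely presented modules and then passing to submodules is the one used over hereditary rings in \cite[Section~5]{KS} and \cite[Theorem~3.11]{AH}. Presentations are lifted as in \cite[Proposition~3.4]{HS}, and Lemma~\ref{Detect} is the counterpart for aisles of \cite[Proposition~4.2]{HS}.

Proposition~\ref{Key} holds over every local ring, so it also gives the theorem on stalk subcategories. For finite quivers this is \cite[Theorem~3.6]{HS}, which extends \cite[Corollary~6.12]{AS}.

\begin{mainthm}[Theorem~\ref{Stalk}, Corollary~\ref{Bij}]\label{ThmB}
Let $\p$ be a prime ideal of a commutative noetherian ring $R$, and let $Q$ be any quiver. The homotopically smashing t-structures in $\Gamma_\p\cD(RQ)$ are compactly generated, and they correspond bijectively to those in $\cD(\kp Q)$.
\end{mainthm}

\subsection*{Structure of the paper}
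\textbf{Section~\ref{Sec1}} fixes notation and collects basic facts. \textbf{Section~\ref{Sec2}} contains the approximation argument, and \textbf{Section~\ref{Sec3}} deduces Theorem~\ref{ThmA} from it. \textbf{Section~\ref{Sec4}} is not needed for Theorem~\ref{ThmA}. There we prove Theorem~\ref{ThmB} and recover the injection of \cite[Theorem~A]{HS}, whose formula needs an adjustment for general small categories.

\section{Preliminaries}\label{Sec1}
\subsection{Representations of quivers}
Throughout, $R$ is a commutative ring. For a small category $C$, an \emph{$RC$-module} is a functor $C\to\Mods(R)$, and $\cD(RC)$ is the unbounded derived category of such functors. A quiver $Q$ is identified with its category of paths. For a commutative $R$-algebra $S$, the forgetful functor $\varphi\colon\cD(SC)\to\cD(RC)$ has the left adjoint $\varphi^*=S\otL-$ and the right adjoint $\varphi^!=\RHom_R(S,-)$.

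For a vertex $i$ of $Q$, let $P(i)$ be the $RQ$-module whose value at $j$ is free on the paths from $i$ to $j$. Then $\Hom_{RQ}(P(i),M)=M_i$. A direct sum of modules $P(i)$ is called \emph{free}, and \emph{finite free} if the sum is finite. Bounded complexes of finite free modules are compact in $\cD(RQ)$.

The next lemma is classical; see \cite{Gre} and \cite[Lemma~5.4]{KS}. We include the usual proofs.

\begin{lem}\label{Free}
Let $k$ be a field and $Q$ a quiver.
\begin{enumerate}
\item A submodule of a free $kQ$-module is free. In particular, the finitely presented $kQ$-modules are the quotients $P/P'$ with $P'\subseteq P$ both finite free.
\item A submodule of a finitely presented $kQ$-module is a direct sum of finitely presented modules.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $L\subseteq P=\bigoplus_\lambda P(i_\lambda)$. The words $\lambda a_1\cdots a_n$, where $a_1\cdots a_n$ is a path from $i_\lambda$ to $j$, form a basis of $P_j$. Well-order the indices and the arrows, and compare words first by length and then lexicographically. This is a well-order, compatible with appending an arrow. Let $T$ be the set of leading (that is, largest) words of the nonzero elements of the spaces $L_j$. Let $T_0$ consist of the words in $T$ with no proper initial segment in $T$. For $t\in T_0$ choose an element $x_t$ of $L$ with leading word $t$. Among the images $x_tp$ of these elements along paths $p$, each word of $T$ occurs exactly once as a leading word. Hence the $x_tp$ are linearly independent, and they span $L$ by induction on the leading word. So $L$ is free on the $x_t$.

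(2) A submodule of $P/P'$ has the form $L/P'$, where $L$ is free by (1). As $P'$ is finitely generated, we can write $L=L'\oplus L''$ with $L'$ finite free, $L''$ free and $P'\subseteq L'$. Then $L/P'=L'/P'\oplus L''$.
\end{proof}

By (1), $\Ext^n_{kQ}$ vanishes for $n\geq2$. As in any hereditary module category \cite[\S1.6]{Kra}, every $Z\in\cD(kQ)$ therefore splits:
\begin{equation}\label{Split}
Z\cong\bigoplus_{n\in\bZ}H^n(Z)[-n]\cong\prod_{n\in\bZ}H^n(Z)[-n].
\end{equation}

\subsection{t-structures}
Subcategories are full and closed under isomorphisms, and $\perp$ refers to the vanishing of $\Hom$. A \emph{t-structure} is a pair of subcategories $(\cU,\cV)$, the \emph{aisle} and the \emph{coaisle}, such that $\cU={}^\perp\cV$, $\cV=\cU^\perp$, $\cU[1]\subseteq\cU$, and every object $X$ lies in a triangle
\[U\longrightarrow X\xrightarrow{\ \eta_X\ }\tau X\longrightarrow U[1],\qquad U\in\cU,\quad\tau X\in\cV.\]
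Both classes are closed under extensions and direct summands. The functor $\tau$ is left adjoint to the inclusion of $\cV$, with unit $\eta$.

Direct limits of modules are exact, so directed homotopy colimits in $\cD(RC)$ are the termwise direct limits of direct systems of complexes. We simply call them \emph{direct limits}. We use two standard facts.
\begin{itemize}
\item Every aisle is closed under direct sums and direct limits \cite[Proposition~5.2]{SSV}.
\item Every set $\cS$ of compact objects lies in a smallest aisle $\aisle\langle\cS\rangle$, whose coaisle is $\bigcap_{n\geq0}\cS[n]^\perp$ \cite[Theorem~A.1]{AJS}.
\end{itemize}

\begin{defn}
A t-structure $(\cU,\cV)$ is \emph{compactly generated} if $\cU=\aisle\langle\cS\rangle$ for a set $\cS$ of compact objects. It is \emph{homotopically smashing} if $\cV$ is closed under direct limits.
\end{defn}

The first property implies the second \cite[Proposition~7.2]{SSV}. The following lemma is also well known; compare \cite[Proposition~1.11]{Sab}.

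\begin{lem}\label{Closure}
Let $(\cU,\cV)$ be a t-structure in $\cD(RC)$ and $S$ a commutative $R$-algebra. Then $\varphi\varphi^*\cU\subseteq\cU$ and $\varphi\varphi^!\cV\subseteq\cV$.
\end{lem}
\begin{proof}
Let $X\in\cU$ and let $L$ be a free resolution of the $R$-module $S$. Then $\varphi\varphi^*X\cong L\otimes_RX$ is the union of the subcomplexes $L^{\geq-n}\otimes_RX$. Each of these is a finite extension of direct sums of objects $X[i]$ with $i\geq0$. This gives the first inclusion. The second follows because $\varphi\varphi^!$ is right adjoint to $\varphi\varphi^*$.
\end{proof}

\section{Homotopically smashing t-structures}\label{Sec2}
In this section $R$ is any local ring, $S=k$ is its residue field, and $(\cU,\cV)$ is a homotopically smashing t-structure in $\cD(RQ)$. Since $R\to k$ is surjective, the $kQ$-modules, placed in degree zero, form a full subcategory of $\cD(RQ)$. We omit $\varphi$ when it is applied to a module.

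\begin{prop}\label{Key}
Every $kQ$-module $M\in\cU$ is a direct limit of direct sums of finitely presented $kQ$-modules that lie in $\cU$.
\end{prop}
\begin{proof}
Write $M=P/P'$ with $P'\subseteq P$ free $kQ$-modules, and fix a decomposition of each into modules $P(i)$. Consider the pairs of finite subsums $G\subseteq P$ and $G'\subseteq P'$ such that $G'\subseteq G$. They form a directed set, and $M$ is the direct limit of the finitely presented modules $F=G/G'$. For each such $F$ and every $kQ$-module $E$,
\begin{equation}\label{Ext}
\Ext^1_{kQ}(M,E)=0\quad\Longrightarrow\quad\Ext^1_{kQ}(F,E)=0.
\end{equation}
Indeed, a map $G'\to E$ extends to $P'$ because $G'$ is a summand, and then to $P\supseteq G$ by assumption.

We claim that $V=\tau F$ is isomorphic to a $kQ$-module. Put $E^n=H^n(\varphi^!V)$. By adjunction and \eqref{Split}, there is an isomorphism
\[\Hom_{\cD(RQ)}(N,V)\cong\Hom_{kQ}(N,E^0)\oplus\Ext^1_{kQ}(N,E^{-1}),\]
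natural in the $kQ$-module $N$. For $N=M$ the left side is zero. So the $\Ext$ term vanishes for $M$, and by \eqref{Ext} also for $F$. Hence $\eta_F\colon F\to V$ factors as
\[F\xrightarrow{\ f\ }E^0\xrightarrow{\ g\ }V.\]
The module $E^0$ is a summand of $\varphi\varphi^!V$, so it lies in $\cV$ by Lemma~\ref{Closure}. The universal property of $\eta_F$ gives $h\colon V\to E^0$ with $f=h\eta_F$. Then $gh\eta_F=\eta_F$, so $gh=\mathrm{id}_V$. Thus $V$ is a summand of $E^0$, which proves the claim.

Since $\tau$ is a functor, the maps $\eta_F\colon F\to\tau F$ now form a direct system of homomorphisms of $kQ$-modules. Its limit $M\to\varinjlim\tau F$ goes from an object of $\cU$ to an object of $\cV$, so it is zero. By exactness of direct limits,
\[M=\varinjlim\ker\eta_F.\]
The truncation triangle of $F$ shows that the complex $F\to\tau F$, in degrees $0$ and $1$, lies in $\cU$. By \eqref{Split} it has $\ker\eta_F$ as a summand, so $\ker\eta_F\in\cU$. Finally, $\ker\eta_F\subseteq F$ is a direct sum of finitely presented modules by Lemma~\ref{Free}, and these summands lie in $\cU$.
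\end{proof}

Let $\cM(\cU)$ be the set of objects $M[n]\in\cU$, up to isomorphism, where $M$ is a finitely presented $kQ$-module and $n\in\bZ$.

\begin{cor}\label{Fibre}
An aisle that contains $\cM(\cU)$ contains $k\otL X$ for every $X\in\cU$.
\end{cor}
\begin{proof}
By Lemma~\ref{Closure} and \eqref{Split}, $k\otL X$ is a direct sum of shifted $kQ$-modules lying in $\cU$. Apply Proposition~\ref{Key} to the shifts of $(\cU,\cV)$, and use that aisles are closed under direct sums and direct limits.
\end{proof}

\section{Representations over artinian and perfect rings}\label{Sec3}
A commutative ring is \emph{perfect} if and only if it is a finite product of local rings, each having a possibly transfinite composition series; see \cite{Bas} and \cite[Definition~4.1]{HS}. The artinian rings are those for which the series are finite.

\subsection{Lift of compacts}
Let $R$ be a local ring with residue field $k$.

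\begin{lem}\label{Lift}
For every finitely presented $kQ$-module $M$ there is a two-term complex $\widehat M$ of finite free $RQ$-modules such that $k\otL\widehat M\cong M$ in $\cD(kQ)$.
\end{lem}
\begin{proof}
Write $M=P/P'$ with $P'\subseteq P$ finite free. The inclusion $P'\to P$ is given by a matrix of $k$-linear combinations of paths. Lift the coefficients to $R$, and place the resulting map in degrees $-1$ and $0$.
\end{proof}

\begin{lem}\label{Detect}
Suppose that $R$ is perfect, and let $\cU$ be any aisle in $\cD(RQ)$. Then $X\in\cU$ if and only if $k\otL X\in\cU$.
\end{lem}
\begin{proof}
One implication is Lemma~\ref{Closure}. For the other, take a continuous chain of ideals $(I_\alpha)_{\alpha\leq\beta}$ with $I_0=0$, $I_\beta=R$ and $I_{\alpha+1}/I_\alpha\cong k$. We may assume that $X$ is K-projective with projective terms. These terms are flat over $R$ at each vertex, so the subcomplexes $I_\alpha X$ form a continuous chain with successive quotients $k\otimes_RX\in\cU$. As $\cU$ is closed under extensions and direct limits, induction gives $I_\alpha X\in\cU$ for all $\alpha\leq\beta$.
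\end{proof}

\subsection{Main result}
\begin{thm}\label{Main}
Let $R$ be a commutative perfect ring and $Q$ a quiver. Every homotopically smashing t-structure $(\cU,\cV)$ in $\cD(RQ)$ is compactly generated. If $R$ is local, then
\[\cU=\aisle\bigl\langle\widehat M[n]\bigm| M[n]\in\cM(\cU)\bigr\rangle.\]
\end{thm}
\begin{proof}
If $R=R_1\times\dots\times R_r$, then $\cD(RQ)=\prod_i\cD(R_iQ)$. The classes $\cU$ and $\cV$ decompose accordingly, being closed under summands. So we may assume that $R$ is local.

Let $\cU'$ be the compactly generated aisle on the right side of the formula. By Lemmas~\ref{Lift} and~\ref{Detect}, an aisle contains $\widehat M[n]$ if and only if it contains $M[n]$. Hence $\cM(\cU)\subseteq\cU'\subseteq\cU$. For $X\in\cU$, Corollary~\ref{Fibre} gives $k\otL X\in\cU'$, and Lemma~\ref{Detect} gives $X\in\cU'$.
\end{proof}

\section{Towards noetherian rings}\label{Sec4}
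\subsection{Fibres of a coaisle}
Let $R$ be noetherian and $C$ a small category. For $\p\in\Spec(R)$, write $\varphi_\p$ for the forgetful functor attached to the residue field $S=\kp$. The next proposition replaces the local-to-global and minimality principles of \cite[Section~2]{Sab}. The induction on supports follows Neeman \cite{Nee}.

\begin{prop}\label{Fibres}
A homotopically smashing coaisle $\cV\subseteq\cD(RC)$ is the smallest subcategory that is closed under extensions and direct limits and contains all objects of $\cV$ of the form $\varphi_\p Z$, where $\p\in\Spec(R)$ and $Z\in\cD(\kp C)$.
\end{prop}
\begin{proof}
Let $\cX\subseteq\cV$ be this smallest subcategory. Represent $Y\in\cV$ by a K-injective complex with injective terms. The values of these terms are injective $R$-modules, because evaluation at an object of $C$ has an exact left adjoint. Lemma~\ref{Closure} gives $\Hom_R(R/\p,Y)\in\cV$. Since $R_\p$ is a direct limit of finite free $R$-modules, the localization $\Hom_{R_\p}(\kp,Y_\p)$ lies in $\cV$, and hence in $\cX$. The functor $\Hom_{R_\p}(-,Y_\p)$ is exact and $R_\p/\p^nR_\p$ has finite length. Therefore
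\[T_\p:=\bigcup_n\Hom_{R_\p}(R_\p/\p^nR_\p,Y_\p)\in\cX.\]

For a specialization closed set $W\subseteq\Spec(R)$, let $Y_W\subseteq Y$ be the subcomplex of elements supported in $W$. The assignment $W\mapsto Y_W$ preserves unions of chains, so there is a maximal $W$ with $Y_W\in\cX$. Suppose that $W\neq\Spec(R)$, and let $\p$ be maximal in the complement. Then $W\cup\{\p\}$ is specialization closed, and localization at $\p$ gives a sequence
\[0\longrightarrow Y_W\longrightarrow Y_{W\cup\{\p\}}\longrightarrow T_\p\longrightarrow0.\]
It is exact: this is immediate with an injective hull $E(R/\q)$ in place of $Y$, and every injective $R$-module is a direct sum of such hulls \cite{Mat}. This contradicts the maximality of $W$. So $W=\Spec(R)$ and $Y\in\cX$.
\end{proof}

The following is \cite[Theorem~A]{HS}, adjusted as explained in Remark~\ref{Add}. It is the only place where we use definability, and no later result depends on it.

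\begin{cor}\label{Injection}
The assignment $\cV\mapsto(\varphi_\p^{-1}\cV)_{\p\in\Spec(R)}$ is an injection from homotopically smashing coaisles in $\cD(RC)$ to families of such coaisles in the categories $\cD(\kp C)$.
\end{cor}
\begin{proof}
By \cite[Remark~8.9]{SS} and \cite[Theorem~4.7, Proposition~5.10]{LV}, a subcategory of one of these derived categories is a homotopically smashing coaisle if and only if it is closed under extensions and $[-1]$ and has the form $\cI^\perp=\{X\mid\Hom(f,X)=0\text{ for all }f\in\cI\}$, for a set $\cI$ of maps between compact objects. These conditions pass to preimages, since $\varphi_\p^*$ preserves compact objects and $\varphi_\p^{-1}(\cI^\perp)=(\varphi_\p^*\cI)^\perp$. So the assignment is well defined, and Proposition~\ref{Fibres} gives a left inverse.
\end{proof}

\subsection{Stalk subcategories}
The \emph{stalk subcategory} $\cT=\Gamma_\p\cD(RQ)$ consists of the complexes whose cohomology is $\p$-local and $\p$-power torsion. Directed homotopy colimits in $\cT$ are computed in $\cD(RQ)$. Replacing $R$ by $R_\p$ does not change $\cT$, so we assume that $(R,\m,k)$ is noetherian local and $\p=\m$. The inclusion of $\cT$ then has the right adjoint $\Gamma=\check C\otimes_R-$, where $\check C$ is the extended \v{C}ech complex on a finite set of generators of $\m$.

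Let $K$ be the Koszul complex on these generators, in degrees $\leq0$. As in \cite[Proposition~3.4]{HS}, attach to a finitely presented $kQ$-module $M$ the compact object $\widetilde M=K\otimes_R\widehat M$. It has two properties.
\begin{enumerate}
\item[(a)] $\widetilde M$ is a finite extension of objects $M[i]$ with $i\geq0$. Indeed, the cohomology of $K$ consists of finite dimensional $k$-vector spaces, so $K$ is a finite extension of objects $k[i]$ with $i\geq0$.
\item[(b)] $\varphi^*\widetilde M$ is a finite direct sum of objects $M[i]$ with $i\geq0$, one of which is $M$. Indeed, $k\otimes_RK$ has zero differential.
\end{enumerate}

\begin{thm}\label{Stalk}
Every homotopically smashing t-structure $(\cU,\cW)$ in $\cT$ is generated by the compact objects $\widetilde M[n]$ with $M[n]\in\cM(\cU)$.
\end{thm}
\begin{proof}
The inclusions $\cU\subseteq\cT\subseteq\cD(RQ)$ have right adjoints, so $\cU$ is an aisle in $\cD(RQ)$ \cite{KV}. Its coaisle $\cV=\Gamma^{-1}\cW$ is closed under direct limits, because $\Gamma$ preserves them. Let $(\cU',\cV')$ be the t-structure in $\cD(RQ)$ generated by the objects in the statement. By (a), (b) and Lemma~\ref{Closure}, we have $\cM(\cU)\subseteq\cU'\subseteq\cU$.

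It remains to show that $\cV'\subseteq\cV$. By Proposition~\ref{Fibres}, it suffices to consider objects $\varphi_\q Z\in\cV'$. A map $X\to\varphi_\q Z$ with $X\in\cU$ factors through $\kappa(\q)\otL X$. This object is zero if $\q\neq\m$, and it lies in $\cU'$ if $\q=\m$, by Corollary~\ref{Fibre}. So the map is zero, and $\varphi_\q Z\in\cV$.
\end{proof}

We also recover the bijections of \cite[Theorems~3.6 and~4.4]{HS}. If $R$ is local and perfect, put $\cT=\cD(RQ)$ and use $\widehat M$ in place of $\widetilde M$.

\begin{cor}\label{Bij}
Let $R$ be a local ring that is noetherian or perfect. Then $\cW\mapsto\varphi^{-1}\cW$ is an order preserving bijection from the homotopically smashing coaisles in $\cT$ to those in $\cD(kQ)$.
\end{cor}
\begin{proof}
Let $\cM$ range over the sets of shifted finitely presented $kQ$-modules with $\cM[1]\subseteq\cM$, and put $\widetilde\cM=\{\widetilde M[n]\mid M[n]\in\cM\}$. By Theorems~\ref{Main} and~\ref{Stalk}, the coaisles in question are the classes $\widetilde\cM^\perp\subseteq\cT$ and $\cM^\perp\subseteq\cD(kQ)$. Adjunction and (b) give $\varphi^{-1}(\widetilde\cM^\perp)=\cM^\perp$. So the map is well defined and surjective.

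By the same theorems, $(\cU,\cW)$ is determined by the objects $\varphi X$ that lie in $\cU$. Every map from $\varphi X$ to an object $W\in\cW$ factors through $\varphi\varphi^!W$, which lies in $\cU^\perp\cap\cT=\cW$ by Lemma~\ref{Closure}. Hence $\varphi X\in\cU$ if and only if $\Hom(\varphi X,\varphi Z)=0$ for all $Z\in\varphi^{-1}\cW$. This proves injectivity.
\end{proof}

\begin{rem}\label{Add}
In \cite{HS}, the fibre of $\cV$ at $\p$ is taken to be $\add\langle\varphi_\p^!\cV\rangle$, the class of summands of objects of $\varphi_\p^!\cV$. By Lemma~\ref{Closure} it is contained in $\varphi_\p^{-1}\cV$. For quivers the two classes agree. Indeed, $\varphi_\p^!\varphi_\p$ preserves products and $H^0(\varphi_\p^!\varphi_\p N)=N$ for a module $N$, so by \eqref{Split} every $Z$ is a summand of $\varphi_\p^!\varphi_\p Z$.

For a general small category, $\add\langle\varphi_\p^!\cV\rangle$ need not be a coaisle. Take $R=\bZ$, $k=\mathbb F_5$, the cyclic group $C$ of order $5$, and $\cV=\cD(\bZ C)$. The trivial module $k$ is $\varphi^!(\bZ[1])$. Suppose that its nonsplit self-extension $J$ were a summand of some $\varphi^!V$. By adjunction, the last map in the exact change of rings sequence
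\[\Ext^1_{\bZ C}(J,J)\longrightarrow\End_{kC}(J)\longrightarrow\Ext^2_{kC}(J,J)\longrightarrow\Ext^2_{\bZ C}(J,J)\]
would be injective. The first map sends an extension to the endomorphism induced by multiplication by $5$, so a preimage of $\mathrm{id}_J$ would be a lift of $J$ to a representation on $(\bZ/25)^2$. A generator of $C$ would act by $1+A$, with $A\not\equiv0$ and $A^2\equiv0$ modulo $5$. But then $(1+A)^5=1+5A\neq1$, a contradiction. This is why Corollary~\ref{Injection} is stated with preimages. The results of \cite{HS} on quivers are not affected.
\end{rem}

\begin{thebibliography}{SSV23}
\bibitem[AJS03]{AJS} L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez and M.~J.~Souto Salorio, \emph{Construction of t-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2523--2543.
\bibitem[AH21]{AH} L.~Angeleri H\"ugel and M.~Hrbek, \emph{Parametrizing torsion pairs in derived categories}, Represent. Theory \textbf{25} (2021), 679--731.
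\bibitem[AS16]{AS} B.~Antieau and G.~Stevenson, \emph{Derived categories of representations of small categories over commutative noetherian rings}, Pacific J. Math. \textbf{283} (2016), 21--42.
\bibitem[Bas60]{Bas} H.~Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960), 466--488.
\bibitem[BH21]{BH} S.~Bazzoni and M.~Hrbek, \emph{Definable coaisles over rings of weak global dimension at most one}, Publ. Mat. \textbf{65} (2021), 165--241.
\bibitem[Bou79]{Bou} A.~K.~Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.
\bibitem[Gre00]{Gre} E.~L.~Green, \emph{Multiplicative bases, Gr\"obner bases, and right Gr\"obner bases}, J. Symbolic Comput. \textbf{29} (2000), 601--623.
\bibitem[HN21]{HN} M.~Hrbek and T.~Nakamura, \emph{Telescope conjecture for homotopically smashing t-structures over commutative noetherian rings}, J. Pure Appl. Algebra \textbf{225} (2021), 106571.
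\bibitem[HS25]{HS} M.~Hrbek and E.~Sabatini, \emph{Telescope conjecture for quiver representations over artinian rings}, arXiv:2509.14179 (2025).
\bibitem[Kel94]{Kel} B.~Keller, \emph{A remark on the generalized smashing conjecture}, Manuscripta Math. \textbf{84} (1994), 193--198.
\bibitem[KV88]{KV} B.~Keller and D.~Vossieck, \emph{Aisles in derived categories}, Bull. Soc. Math. Belg. S\'er. A \textbf{40} (1988), 239--253.
\bibitem[Kra07]{Kra} H.~Krause, \emph{Derived categories, resolutions, and Brown representability}, Contemp. Math. \textbf{436}, Amer. Math. Soc., 2007, 101--139.
\bibitem[KS10]{KS} H.~Krause and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{The telescope conjecture for hereditary rings via Ext-orthogonal pairs}, Adv. Math. \textbf{225} (2010), 2341--2364.
\bibitem[LV20]{LV} R.~Laking and J.~Vit\'oria, \emph{Definability and approximations in triangulated categories}, Pacific J. Math. \textbf{306} (2020), 557--586.
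\bibitem[Mat58]{Mat} E.~Matlis, \emph{Injective modules over Noetherian rings}, Pacific J. Math. \textbf{8} (1958), 511--528.
\bibitem[Nee92]{Nee} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.
\bibitem[Rav84]{Rav} D.~C.~Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. \textbf{106} (1984), 351--414.
\bibitem[Sab25]{Sab} E.~Sabatini, \emph{Telescope conjecture for t-structures over noetherian path algebras}, arXiv:2505.20803 (2025).
\bibitem[SS23]{SS} M.~Saor\'{\i}n and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{t-Structures with Grothendieck hearts via functor categories}, Selecta Math. \textbf{29} (2023), Paper No.~77.
\bibitem[SSV23]{SSV} M.~Saor\'{\i}n, J.~\v{S}\v{t}ov\'{\i}\v{c}ek and S.~Virili, \emph{t-Structures on stable derivators and Grothendieck hearts}, Adv. Math. \textbf{429} (2023), 109139.
\end{thebibliography}
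\end{document}
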